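\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Moment Varieties of Linear Non-Gaussian Graphical Models\\ with Cycles and Hidden Variables}
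\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic relations among the cumulants of a linear non-Gaussian graphical model on an arbitrary graph. Directed cycles are allowed, as is any number of hidden variables whose effects are additive but possibly nonlinear. For a graph with $n$ vertices we construct $n+1$ matrices whose entries are linear in the cumulants. Their minors, with sizes given by bipartite matchings, generate the vanishing ideal up to an explicit saturation. For every mixed graph, cumulants up to order four suffice. Under an explicit rank condition that holds generically, they identify every coefficient that the whole distribution identifies, and order three does not have this property. We also obtain an exact membership criterion, the dimension of the model, and a way to recover the hidden structure by linear algebra. Finally, we give equations for the third-order moment variety of every directed graph.
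\end{abstract}

\section{Introduction}

In a linear graphical model, every variable is a linear function of its direct causes and an error term. The moments of the variables then satisfy polynomial relations that depend only on the graph, and many methods for testing and selecting models rest on these relations \cite{drton2018,sullivant2008}. For non-Gaussian errors, higher moments separate graphs that covariances cannot tell apart \cite{shimizu2006}.

Am\'endola, Drton, Grosdos, Homs and Robeva \cite{ADGHR} began the systematic study of the higher-order relations. They found the ideal of second and third moments of a polytree, also with upstream hidden variables. They closed with computations for other graphs and called for a general theory. Gigliotti and Robeva \cite{GR} have since cut out the model of any directed acyclic graph (DAG) by rank conditions. For cyclic graphs, there are relations of low degree that locate disjoint cycles \cite{DGNRW}. For hidden variables, there are rank constraints that depend on their number \cite{SRD}, algorithms for bow-free acyclic graphs \cite{WD,LRW}, and results on identifiability and equivalence that start from the full distribution \cite{TDE,DASZ}. We know of no complete system of equations in this literature for graphs with cycles or with general confounding. In this paper we give one for all graphs.

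We first fix the model. A \emph{graph} is a triple $G=(V,E,\Delta)$. Here $V=\{1,\dots,n\}$, the set $E$ consists of directed edges without self-loops, and $\Delta$ is a simplicial complex on $V$ that contains all singletons. We write $U_i=\{i\}\cup\pa(i)$ for a vertex together with its parents. The model states that
\begin{equation}\label{eq:sem}
X_i=\sum_{j\in\pa(i)}\lambda_{ji}X_j+\varepsilon_i,\qquad \varepsilon=\sum_{\sigma\in\Delta}\xi_\sigma ,
\end{equation}
where the $\xi_\sigma$ are independent centered random vectors and $\xi_\sigma$ vanishes outside the coordinates in $\sigma$. The vector $\xi_\sigma$ collects the effects of the hidden variables with children $\sigma$. Its law is arbitrary apart from having enough moments, so these variables may be many and may act nonlinearly. The faces of $\Delta$ are the multidirected edges of \cite{RS,LRW}. Directed cycles are allowed, and so are \emph{bows}, which are directed edges contained in a face.

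A \emph{coefficient matrix} for $G$ is an invertible matrix $W=I-\Lambda$ with unit diagonal whose $i$th column $w_i$ is supported on $U_i$. In this notation, \eqref{eq:sem} reads $\varepsilon=W^TX$.

Throughout, $d\ge2$ is an integer such that every minimal non-face of $\Delta$ has at most $d$ elements. A \emph{mixed graph}, with directed and bidirected edges, is the case where $\Delta$ consists of the cliques of the bidirected part. For mixed graphs we take $d=2$. If all nonempty faces are singletons, then $G$ has no hidden variables.

We record the cumulants $c_\beta$ of $X$ up to order $k$, indexed by multisets $\beta$ of vertices, in the polynomial
\begin{equation}\label{eq:K}
K(x)=\sum_{2\le|\beta|\le k}c_\beta\,\frac{x^\beta}{\beta!}.
\end{equation}
The cumulants of orders two and three are the moments $S=(s_{ij})$ and $T=(t_{ijl})$.

\begin{example}\label{ex:intro}
Consider treatments $1,\dots,\ell$ and two outcomes $a,b$, with edges $u\to a$ and $u\to b$ for every treatment $u$. Let $\Delta$ have the facets $\{1,\dots,\ell,a\}$ and $\{1,\dots,\ell,b\}$. Every edge is a bow, and there is no instrument. The cumulants of $\varepsilon$ that must vanish are those involving both $\varepsilon_a$ and $\varepsilon_b$. Up to order three there are $\ell+3$ of them, against $2\ell$ unknown coefficients. For $\ell\ge4$, generic coefficients are therefore not identifiable from $S$ and $T$.

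Now include order four. Form the matrix $H=(c_{\alpha ij})$, with a column for each pair $ij$ and a row for each multiset $\alpha$ of size at most two. The coefficient vector of the quadratic form
\[
\Big(X_a-\sum_u\lambda_{ua}X_u\Big)\Big(X_b-\sum_u\lambda_{ub}X_u\Big)
\]
lies in the kernel of $H$, and generically it spans the kernel (Proposition~\ref{prop:generic}). All $2\ell$ coefficients can be read off from it. The relations of this model say that $H$ drops rank and that the form in its kernel factors as displayed.
\end{example}

For a matrix $g$, let $f\circ g$ be the polynomial $x\mapsto f(gx)$. We say that a polynomial is \emph{supported on $\Delta$} if the variables of each of its monomials form a face. The cumulant polynomial of $\varepsilon$ is $K\circ W$. It is supported on $\Delta$ because cumulants add over independent summands.

\begin{definition}
Let $\cP$ be the complex variety of pairs $(W,\Omega)$, where $W$ is a coefficient matrix and $\Omega$ is a polynomial of the form \eqref{eq:K} supported on $\Delta$. Put $\phi(W,\Omega)=\Omega\circ W^{-1}$. The \emph{complex model} is $\phi(\cP)$, and $\cI^{\le k}(G)\subseteq\CC[c_\beta]$ is its vanishing ideal. The \emph{model} $\cM^{\le k}(G)$ consists of the images of real pairs for which $S$ is positive definite.
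\end{definition}

The variety $\cP$ is smooth and irreducible, so $\cI^{\le k}(G)$ is prime. The ideal does not change if we only admit cumulants of actual distributions. Indeed, let $\varepsilon$ be a sum of independent scalar variables times fixed vectors supported on faces. Powers of the corresponding linear forms can be made to span the forms supported on $\Delta$ in each degree, so these choices already fill an open set of real $\Omega$. For a DAG without hidden variables and $k=3$, we recover the definitions of \cite{ADGHR}.

\medskip\noindent\textbf{Standing assumption.} \emph{Either $k\ge2d$, or $k\ge3$ and $G$ has no hidden variables.}
\medskip

In particular, $k=4$ is admissible for every mixed graph. We call a point of the model \emph{nondegenerate} if a matrix $H$ like the one in Example~\ref{ex:intro} has the largest rank that the model allows. Our main results can be summarized as follows.

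\begin{theorem}\label{thm:summary}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] There are $n+1$ explicit matrices, with entries linear in the cumulants, whose minors generate $\cI^{\le k}(G)$ up to saturation by an explicit polynomial. The sizes of the minors and the dimension of the model are given by bipartite matching numbers.
\item[(b)] An explicit open condition on the kernels of these matrices characterizes the nondegenerate points of the complex model. If $G$ is acyclic, the criterion becomes a list of linear systems, and their solutions contain the coefficients.
\item[(c)] At a nondegenerate point, every coefficient matrix that fits the cumulants up to order $k$ fits the whole distribution. Without knowing $G$, one can compute $\Delta$ up to isomorphism by linear algebra and one eigendecomposition.
\end{enumerate}
\end{theorem}

The idea is that the derivatives of $\Omega$ span a space that is stable under rescaling the variables. This symmetry survives the unknown change of coordinates $W$. Having infinitesimal symmetries is a rank condition, and the directed edges determine which rows the symmetries may occupy.

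Several ingredients have precedents. Joint diagonalization of cumulant slices is classical in independent component analysis \cite{CS}. Symmetry Lie algebras have been used to find hidden coordinates by Kayal \cite{Kayal}, and for toric ideals by Kahle and Vill \cite{KV}. The order on vertices in Section~\ref{sec:slices} appears, for graphs, in the removable ancestors of \cite{TDE}. It also appears in the intimate neighbors of Zhang, Xie, Ng and Zheng \cite{ZXNZ}, who identify a Markov network from many distributions under a spanning condition similar to our nondegeneracy. The implicitization method of \cite{BS} needs rationally identifiable parameters, which cycles and bows generally rule out.

Section~\ref{sec:slices} introduces slices and their symmetries. Section~\ref{sec:matrices} defines the matrices and proves the membership criteria (Theorems~\ref{thm:member} and~\ref{thm:acyclic}). The vanishing ideal is determined in Section~\ref{sec:ideal} (Theorem~\ref{thm:ideal}). Section~\ref{sec:latent} treats identifiability, dimension and recovery (Theorem~\ref{thm:fiber} and its corollaries). Section~\ref{sec:third} gives a second description for third moments of directed graphs (Theorem~\ref{thm:third}), and Section~\ref{sec:degenerate} explains what remains open.

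\section{Slices and Their Symmetries}\label{sec:slices}

To prove statements about ideals, we will need coefficients in rings. In this section and the next, $R$ is a commutative local ring containing $\mathbb Q$. The main cases are $\RR$ and $\CC$.

\begin{definition}
Let $K$ be as in \eqref{eq:K}, with coefficients in $R$ and homogeneous parts $K_2,\dots,K_k$. Its \emph{slices} $f_1,\dots,f_N$ are the derivatives $\partial^\alpha K_s$ with $2\le s-|\alpha|\le d$, where $\alpha$ may be empty. Their span over $R$ is denoted by $\cL(K)$. The \emph{slice matrix} $H=H(K)$ has in row $p$ and column $\beta$ the coefficient of $x^\beta/\beta!$ in $f_p$, for $2\le|\beta|\le d$.
\end{definition}

Every entry of $H$ is a cumulant or zero. Let $\cL_\Delta$ be the span of the monomials of degrees $2,\dots,d$ that are supported on $\Delta$, and let $m$ be their number. For a mixed graph, $m$ is $n$ plus the number of bidirected edges.

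\begin{lemma}\label{lem:slices}
Let $g\in GL_n(R)$. Then $K\circ g$ is supported on $\Delta$ if and only if $\cL(K)\circ g\subseteq\cL_\Delta$.
\end{lemma}

\begin{proof}
The chain rule gives $\cL(K\circ g)=\cL(K)\circ g$, so we may assume $g=I$. Differentiation preserves support on $\Delta$. Conversely, suppose that $K$ contains a monomial $x^\beta$ that is not supported on $\Delta$. It is divisible by $x^\tau$ for a minimal non-face $\tau$, and $2\le|\tau|\le d$. Then $x^\tau$ occurs in the slice $\partial^{\beta-\tau}K_{|\beta|}$.
\end{proof}

Thus $\rank H\le m$ on the model. A point $K=\phi(W,\Omega)$ is \emph{nondegenerate} if $\rank H=m$. This means that $\cL(K)\circ W=\cL(\Omega)=\cL_\Delta$, which is a condition on $\Omega$ alone.

\begin{proposition}\label{prop:generic}
The nondegenerate parameters form a dense open subset of $\cP$.
\end{proposition}

\begin{proof}
The condition is open, so one example suffices. Without hidden variables, take $\Omega=\sum_ix_i^3$. Otherwise $k\ge2d$. For each $r=2,\dots,d$, choose linear forms $y_s$ supported on faces such that the powers $y_s^r$ form a basis of the degree $r$ part of $\cL_\Delta$. Put $\Omega_{2r}=\sum_sy_s^{2r}$. If $q$ is a form of degree $r$, then $q(\partial)\Omega_{2r}$ is a fixed nonzero multiple of $\sum_sq(y_s)\,y_s^r$, where $q(y_s)$ is the value of $q$ at the coefficient vector of $y_s$. Since the $y_s^r$ are linearly independent, these values can be prescribed freely. Hence every $y_s^r$ lies in $\cL(\Omega)$.
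\end{proof}

\begin{example}
Without hidden variables and for $k=3$, the matrix $H$ has a row $(s_{ij})$ indexed by the empty set and a row $(t_{uij})$ for each vertex $u$. The bound $\rank H\le n$ explains the determinants with an empty row index that were observed for the $2$-cycle and the $3$-cycle in \cite[Section~7]{ADGHR}. Here a point is nondegenerate exactly when at most one error has zero third moment.

For a mixed graph, take independent errors together with one scalar hidden variable for each bidirected edge, acting linearly on both endpoints. If all their fourth cumulants are nonzero, the proof above shows that the point is nondegenerate for $k=4$.
\end{example}

A matrix $M\in R^{n\times n}$ acts on polynomials as the derivation
\[
M\cdot f=\sum_{i,j}M_{ji}\,x_i\,\partial_jf .
\]

\begin{definition}
The \emph{symmetries} of a module $\cL$ of polynomials are $\cA(\cL)=\{M: M\cdot\cL\subseteq\cL\}$. We write $\cA(K)=\cA(\cL(K))$. For $U\subseteq V$, we let $\cA_U(K)$ consist of those $M\in\cA(K)$ whose rows outside $U$ are zero.
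\end{definition}

By the chain rule, $(M\cdot f)\circ g=(g^{-1}Mg)\cdot(f\circ g)$, and therefore
\begin{equation}\label{eq:conj}
\cA(\cL\circ g)=g^{-1}\cA(\cL)\,g .
\end{equation}
Write $j\preceq i$ if every facet of $\Delta$ that contains $j$ also contains $i$. This relation is reflexive and transitive. Hence the matrices $M$ with $M_{ji}=0$ for all $j\not\preceq i$ form an associative algebra $\cA_\Delta$ that contains the diagonal matrices.

\begin{lemma}\label{lem:incidence}
We have $\cA(\cL_\Delta)=\cA_\Delta$. Moreover, if $h\in\cA_\Delta$ and $f$ is supported on $\Delta$, then $f\circ h$ is supported on $\Delta$.
\end{lemma}

\begin{proof}
Let $h\in\cA_\Delta$ and let $\sigma$ be a facet. For $j\in\sigma$, the form $(hx)_j=\sum_ih_{ji}x_i$ involves only variables in $\sigma$. So if $f$ involves only variables in $\sigma$, the same holds for $f\circ h$ and $h\cdot f$. This gives the second claim and the inclusion $\cA_\Delta\subseteq\cA(\cL_\Delta)$.

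Now let $M\in\cA(\cL_\Delta)$ and $j\not\preceq i$. Choose a facet $\sigma$ containing $j$ but not $i$. The non-face $\sigma\cup\{i\}$ contains a minimal non-face $\tau$, and $i\in\tau$. Put $x^\beta=x^\tau x_j/x_i$, which lies in $\cL_\Delta$. The coefficient of $x^\tau$ in $M\cdot x^\beta$ is a positive integer times $M_{ji}$. It must vanish, so $M_{ji}=0$.
\end{proof}

For a coefficient matrix $W$ over a field, put
\[
D_i=\{j:j\preceq i\},\qquad F_i=\operatorname{span}\{w_j:j\in D_i\}.
\]
At a nondegenerate point $K=\phi(W,\Omega)$, equation \eqref{eq:conj} and Lemma~\ref{lem:incidence} give
\begin{equation}\label{eq:A}
\cA(K)=W\cA_\Delta W^{-1}=\{M: Mw_j\in F_j\text{ for all }j\}.
\end{equation}
In particular, if $e_i$ denotes the $i$th unit vector, the projection
\begin{equation}\label{eq:P}
P_i=We_ie_i^TW^{-1}
\end{equation}
onto the line through $w_i$ belongs to $\cA_{U_i}(K)$.

\section{Low-Rank Symmetry Matrices}\label{sec:matrices}

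We now turn the existence of symmetries into rank conditions. We then show that these conditions, together with an open one, force a point into the model.

\begin{definition}
The \emph{symmetry matrix} $\Psi_i(K)$ of a vertex $i$ is the matrix of the linear map
\[
(M,Y)\longmapsto\Big(M\cdot f_p-\sum_{q=1}^NY_{pq}f_q\Big)_{p=1,\dots,N},
\]
where $Y\in R^{N\times N}$ and $M\in R^{n\times n}$ has zero rows outside $U_i$. We use monomials as the basis of the target.
\end{definition}

The entries of $\Psi_i$ are linear forms in the cumulants, and its kernel projects onto $\cA_{U_i}(K)$. For $D,Q\subseteq V$, let $\nu(D,Q)$ be the size of a largest matching in the bipartite graph that joins $j\in D$ to $u\in Q$ when $u\in U_j$. Define
\begin{equation}\label{eq:rho}
a_{ij}=|D_j|-\nu(D_j,V\setminus U_i),\qquad \rho_i=n|U_i|+Nm-\sum_{j\in V}a_{ij}.
\end{equation}

\begin{proposition}\label{prop:rank}
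On the complex model, $\rank\Psi_i\le\rho_i$. Equality holds for generic parameters.
\end{proposition}

\begin{proof}
The matrices $Y$ with $(0,Y)\in\ker\Psi_i$ form a space of dimension $N(N-\rank H)$. Therefore
\[
\rank\Psi_i=n|U_i|+N\rank H-\dim\cA_{U_i}(K).
\]
At a nondegenerate point, \eqref{eq:A} shows that $\dim\cA_{U_i}(K)=\sum_j\dim(F_j\cap\CC^{U_i})$, and
\begin{equation}\label{eq:dimF}
\dim(F_j\cap\CC^{U_i})=|D_j|-\rank W_{V\setminus U_i,\,D_j}.
\end{equation}
After a generic rescaling of its columns, a generic $W$ is a generic matrix whose $j$th column is supported on $U_j$. The rank of a submatrix of such a matrix is the corresponding matching number. So \eqref{eq:dimF} generically equals $a_{ij}$. The generic rank of $\Psi_i$ is thus $\rho_i$, and the inequality follows by semicontinuity.
\end{proof}

The open condition is expressed by the following notion.

\begin{definition}\label{def:frame}
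A \emph{frame} for $K$ over $R$ consists of matrices $M_i\in\cA_{U_i}(K)$ for $i\in V$, a polynomial $f\in\cL(K)$, and a matrix $g=(g_1,\dots,g_n)\in GL_n(R)$ such that $g^{-1}(\sum_iM_i)g$ is a diagonal matrix $\diag(\mu)$ and the following hold.
\begin{enumerate}
\item[(F1)] The sums $\mu_\beta=\sum_{i\in\beta}\mu_i$, for distinct multisets $\beta$ of size $d$, differ by units.
\item[(F2)] Each of the $m$ monomials of $\cL_\Delta$ has a unit coefficient in $f\circ g$.
\item[(F3)] The matrix $\widehat W=(M_1g_1,\dots,M_ng_n)$ is invertible and its diagonal entries are units.
\end{enumerate}
\end{definition}

Condition (F1) implies the same statement for multisets of any fixed size below $d$, as one sees by adding a fixed multiset. It holds for $\mu_i=(d+1)^i$.

\begin{lemma}\label{lem:key}
Suppose that the $(m+1)$-minors of $H(K)$ vanish in $R$ and that $K$ has a frame over $R$. Let $W$ arise from $\widehat W$ by dividing each column by its diagonal entry. Then $W$ is a coefficient matrix over $R$, and $K\circ W$ is supported on $\Delta$. Moreover, $\cL(K)\circ g=\cL_\Delta$.
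\end{lemma}

\begin{proof}
The module $\cL'=\cL(K)\circ g$ is graded. By \eqref{eq:conj} it is stable under $\diag(\mu)$, which multiplies $x^\beta$ by $\mu_\beta$. By (F1) and Lagrange interpolation, the projection onto any one monomial is, in each degree, a polynomial in this operator. So $\cL'$ contains all terms of each of its elements, and (F2) gives $\cL_\Delta\subseteq\cL'$.

Let $f'\in\cL'$, and form the coefficient matrix of $f'$ together with the $m$ monomials of $\cL_\Delta$. It is obtained from $H$ by multiplication on the left and right, so its $(m+1)$-minors vanish. Up to sign, these minors include the coefficient in $f'$ of each monomial outside $\cL_\Delta$. Hence $\cL'=\cL_\Delta$.

By \eqref{eq:conj} and Lemma~\ref{lem:incidence}, each $g^{-1}M_ig$ lies in $\cA_\Delta$. The $i$th column of $h=g^{-1}\widehat W$ is the $i$th column of $g^{-1}M_ig$. Since $\cA_\Delta$ is defined by a pattern of zeros, $h\in\cA_\Delta$. It follows that
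\[
\cL(K)\circ\widehat W=\cL_\Delta\circ h\subseteq\cL_\Delta .
\]
By Lemma~\ref{lem:slices}, $K\circ\widehat W$ is supported on $\Delta$, and rescaling columns does not change this. Finally, $M_ig_i$ is supported on $U_i$.
\end{proof}

One polynomial detects frames. Given $M_1,\dots,M_n$ and $f$, define for any matrix $g$
\[
\Phi(g)=\det g\cdot\det\widehat W\cdot\prod_i\widehat W_{ii}\cdot\prod_{x^\beta\in\cL_\Delta}\big(\text{coefficient of }x^\beta\text{ in }f\circ g\big),
\]
with $\widehat W$ as in (F3). Let $\mu_1,\dots,\mu_n$ be the roots of the characteristic polynomial of $M=\sum_iM_i$, and let $z$ be a vector. Put $v_j=\prod_{l\ne j}(M-\mu_lI)z$ and
\begin{equation}\label{eq:Theta}
\Theta(M_1,\dots,M_n,f,z)=\prod_{\substack{|\beta|=|\beta'|=d\\ \beta\ne\beta'}}(\mu_\beta-\mu_{\beta'})\cdot\sum_{\pi\in\mathfrak S_n}\Phi(v_{\pi(1)},\dots,v_{\pi(n)}).
\end{equation}
Permuting the $\mu_j$ permutes the $v_j$, so this expression is symmetric in $\mu$. It is therefore a polynomial in the entries of the $M_i$, the coefficients of $f$ and the entries of $z$.

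\begin{lemma}\label{lem:Theta}
\begin{enumerate}
\item[(a)] Let $M_i\in\cA_{U_i}(K)$, $f\in\cL(K)$ and $z\in R^n$. If the characteristic polynomial of $M$ splits over $R$ and $\Theta$ is a unit, then $K$ has a frame over $R$.
\item[(b)] At a nondegenerate point $\phi(W,\Omega)$ with parameters in $R=\RR$ or $\CC$, there are $M_i,f,z$ that satisfy the hypotheses of (a).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first factor in \eqref{eq:Theta} is a unit, which is (F1). Since $R$ is local, one summand $\Phi(g)$ is a unit. For this $g$ we have $g\in GL_n(R)$, as well as (F2) and (F3). The Cayley--Hamilton theorem gives $Mv_j=\mu_jv_j$, so $g$ diagonalizes $M$.

(b) Take $M_i=(d+1)^iP_i$ with $P_i$ from \eqref{eq:P}, and $z=\sum_iw_i$. Choose $f$ so that $f\circ W$ is the sum of the monomials of $\cL_\Delta$. Then $\mu_j=(d+1)^j$, and $v_j$ is a nonzero multiple of $w_j$. Since $M_iv_j=0$ for $i\ne j$, only the identity permutation contributes to \eqref{eq:Theta}. All factors of its contribution are nonzero.
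\end{proof}

Lemmas~\ref{lem:key} and~\ref{lem:Theta} together prove the following criterion.

\begin{theorem}\label{thm:member}
Let $G$ be any graph, and suppose that $\rank H(K)\le m$. Then $K$ is a nondegenerate point of the complex model if and only if $\Theta$ does not vanish identically on the linear space
\[
\cA_{U_1}(K)\times\dots\times\cA_{U_n}(K)\times\cL(K)\times\CC^n .
\]
If $K$ is real and $S$ is positive definite, then $K$ is a nondegenerate point of $\cM^{\le k}(G)$ if and only if it has a frame over $\RR$.
\end{theorem}

Without directed cycles, eigenvalues are not needed. Order the vertices topologically, and count each vertex among its own ancestors and descendants. Write $\beta'\le\beta$ if $\beta'$ arises from the multiset $\beta$ by replacing each element with an ancestor. We call the column $H_\beta$ of $H$ a \emph{face column} if $x^\beta\in\cL_\Delta$.

\begin{theorem}\label{thm:acyclic}
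Let $G$ be acyclic, and let $K$ be real with $S$ positive definite. Then $K$ is a nondegenerate point of $\cM^{\le k}(G)$ if and only if the following hold.
\begin{enumerate}
\item[(i)] The face columns of $H$ are linearly independent, and every other column $H_\beta$ is a linear combination of face columns $H_{\beta'}$ with $\beta'\le\beta$.
\item[(ii)] For each $i$ there is a matrix $M_i\in\cA_{U_i}(K)$ with $(M_i)_{ii}=1$ whose nonzero columns are indexed by descendants of $i$.
\end{enumerate}
In that case the vectors $w_i=M_ie_i$ form a coefficient matrix that represents $K$.
\end{theorem}

\begin{proof}
The \emph{weight} of a multiset is the sum of its elements. For a matrix $g$, let $H^g$ be the coefficient matrix of $f_1\circ g,\dots,f_N\circ g$, formed in the same way as $H$. For $\beta=\{b_1,\dots,b_r\}$, multilinearity gives
\begin{equation}\label{eq:Hg}
H^g_\beta=\sum_{u_1,\dots,u_r}g_{u_1b_1}\cdots g_{u_rb_r}\,H_{\{u_1,\dots,u_r\}}.
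\end{equation}
If $g$ is upper triangular with unit diagonal, this is $H_\beta$ plus a combination of columns of smaller weight.

Suppose that $K=\phi(W,\Omega)$ is nondegenerate. If $x^\beta\notin\cL_\Delta$, then $H^W_\beta=0$. By \eqref{eq:Hg}, $H_\beta$ is a combination of columns $H_{\beta'}$ of smaller weight with $\beta'\le\beta$. Induction on the weight gives the second half of (i), and $\rank H=m$ then gives the first half. For (ii), take $M_i=P_i$. Its columns are as required because the $i$th row of $W^{-1}$ is supported on the descendants of $i$.

Conversely, assume (i) and (ii). Then $\rank H=m$. The nonzero entries of $M_i$ lie in rows at most $i$ and columns at least $i$. Hence $\sum_i(d+1)^iM_i$ is upper triangular with diagonal entries $(d+1)^i$. It satisfies (F1), and it has an eigenbasis $g$ that is upper triangular with unit diagonal. We have $M_ig_i=M_ie_i$, so (F3) holds.

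Let $x^\beta\in\cL_\Delta$. By \eqref{eq:Hg} and (i), $H^g_\beta$ is $H_\beta$ plus a combination of face columns of smaller weight, and so it is nonzero. A generic $f\in\cL(K)$ therefore satisfies (F2). Now apply Lemma~\ref{lem:key} to the frame with matrices $(d+1)^iM_i$.
\end{proof}

Condition (ii) is one linear system for each vertex, with a submatrix of $\Psi_i$ as its augmented matrix. For acyclic mixed graphs, bows included, the theorem thus tests membership and computes coefficients in polynomial time from cumulants up to order four.

\section{Ideal Generators for Arbitrary Graphs}\label{sec:ideal}

Let $J_G$ be the ideal generated by the $(m+1)$-minors of $H$ and the $(\rho_i+1)$-minors of $\Psi_i$ for $i\in V$. By Lemma~\ref{lem:slices} and Proposition~\ref{prop:rank},
\[
J_G\subseteq\cI^{\le k}(G).
\]
We call a point of the complex model \emph{regular} if $\rank H=m$ and $\rank\Psi_i=\rho_i$ for all $i$. Generic points are regular.

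To define the saturation, take a $\rho_i\times(\rho_i+1)$ submatrix of $\Psi_i$. List its signed maximal minors in the positions of its columns, and fill the other positions with zeros. We call the result a \emph{Cramer vector} of $\Psi_i$. By Laplace expansion, $\Psi_i$ annihilates its Cramer vectors modulo $J_G$. They span the kernel at points where $\rank\Psi_i=\rho_i$, and they vanish where the rank is smaller.

In \eqref{eq:Theta}, substitute for each $M_i$ the $M$-part of a linear combination of Cramer vectors of $\Psi_i$. Substitute for $f$ a linear combination of slices, and for $z$ a vector. If all these choices have constant complex coefficients, the result is a polynomial in the cumulants. Let $\mathfrak t_G$ be the ideal generated by the polynomials obtained in this way.

\begin{theorem}\label{thm:ideal}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] The set $\cV(J_G)\setminus\cV(\mathfrak t_G)$ is exactly the set of regular points of the complex model.
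\item[(b)] At every regular point, $J_G$ and $\cI^{\le k}(G)$ have the same localization, and the variety they define is smooth.
\item[(c)] The ideal $\mathfrak t_G$ is not contained in $\cI^{\le k}(G)$, and for every $\theta\in\mathfrak t_G\setminus\cI^{\le k}(G)$,
\[
\cI^{\le k}(G)=J_G:\theta^\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) At a regular point the Cramer vectors span the kernels. So one of our substitutions produces the data of Lemma~\ref{lem:Theta}(b), and the point is not in $\cV(\mathfrak t_G)$. Conversely, let $K\in\cV(J_G)$, and suppose that some substitution gives $\Theta\ne0$ at $K$. By Theorem~\ref{thm:member}, $K$ is a nondegenerate point of the complex model. Each $M_i$ is nonzero, since otherwise $\det\widehat W=0$ in every summand. Hence $\rank\Psi_i=\rho_i$.

(b) Let $K$ be regular, and let $R$ be the completion of the local ring of $\CC[c_\beta]/J_G$ at $K$. We do not yet know that $R$ is reduced. Let $\widetilde K$ be the polynomial \eqref{eq:K} whose coefficients are the images of the variables $c_\beta$ in $R$. The $(m+1)$-minors of $H(\widetilde K)$ vanish.

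Choose a substitution with $\Theta\ne0$ at $K$, and evaluate it at $\widetilde K$. Cramer vectors lie in the kernel of $\Psi_i(\widetilde K)$, so we obtain $M_i\in\cA_{U_i}(\widetilde K)$ and $f\in\cL(\widetilde K)$ for which $\Theta$ is a unit of $R$. Modulo the maximal ideal, the characteristic polynomial of $\sum_iM_i$ has distinct roots, because the first factor of \eqref{eq:Theta} is nonzero. By Hensel's lemma it splits over $R$. Lemmas~\ref{lem:Theta}(a) and~\ref{lem:key} now give a point $(\widetilde W,\widetilde\Omega)$ of $\cP$ with coordinates in $R$ such that
\begin{equation}\label{eq:lift}
\widetilde K=\phi(\widetilde W,\widetilde\Omega).
\end{equation}

If $\psi\in\cI^{\le k}(G)$, then $\psi\circ\phi$ is the zero function on $\cP$. By \eqref{eq:lift}, the image of $\psi$ in $R$ is zero. A Noetherian local ring embeds in its completion, so $\psi$ lies in the localization of $J_G$ at $K$. The two localizations therefore agree.

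For smoothness, let $\mathcal O$ be the completed local ring of $\cP$ at the reduction of $(\widetilde W,\widetilde\Omega)$. It is a power series ring. The map $\phi$ induces $\phi^*:R\to\mathcal O$, and \eqref{eq:lift} provides a local homomorphism $\mathcal O\to R$ that is left inverse to $\phi^*$. So $\phi^*$ is injective on cotangent spaces, and it sends minimal generators of the maximal ideal of $R$ to part of a coordinate system of $\mathcal O$. These generators then satisfy no nonzero power series relation. Hence $R$ is a power series ring.

(c) The first claim follows from (a), since regular points exist. After inverting $\theta$, the ideals $J_G\subseteq\cI^{\le k}(G)$ agree at every maximal ideal. Indeed, outside $\cV(J_G)$ both are the unit ideal, and on $\cV(J_G)$ we apply (a) and (b). Since $\cI^{\le k}(G)$ is prime and does not contain $\theta$, it equals $J_G:\theta^\infty$.
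\end{proof}

For $\theta$ one may take any substitution with general constants.

\begin{example}\label{ex:square}
Let $V=\{1,2,3,4\}$, with edges $j\to i$ for all $j<i$ and with the bidirected cycle $1\leftrightarrow2\leftrightarrow3\leftrightarrow4\leftrightarrow1$. This graph has four bows. For $k=4$ we have $N=15$ and $m=8$. Every $D_j$ equals $\{j\}$, so $a_{ij}=1$ for $j\le i$ and $a_{ij}=0$ otherwise. Up to saturation, the ideal is generated by the minors that express $\rank H\le8$ and $\rank\Psi_i\le120+3i$ for $i=1,\dots,4$.
\end{example}

\begin{remark}
For a DAG without hidden variables, Gigliotti and Robeva \cite{GR} attach to each vertex $v$ a matrix with rows indexed by $i\in U_v$ and with entries $s_{iu}$ and $t_{iul}$, where $u$ is a non-descendant of $v$ and $l\in V$. They conjecture that the $|U_v|$-minors of these matrices generate $\cI^{\le3}(G)$ up to saturation by the principal minors of $S$. The argument above confirms this, because their construction of the coefficients works over a local ring.

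Indeed, suppose that these minors vanish in $R$ and that the principal minors of $S$ are units. Then row $v$ of the matrix is a combination of the rows $\pa(v)$. This gives a vector $w_v$, supported on $U_v$ and with $v$th entry $1$, such that $S(w_v,y)=0$ and $T(w_v,y,\cdot)=0$ for all $y$ supported on the non-descendants of $v$. For $u<v$ in a topological order we may take $y=w_u$. Thus \eqref{eq:lift} holds, and the proof ends as before.
\end{remark}

\section{Latent Variables and Identifiability}\label{sec:latent}

We now ask what the cumulants reveal about the coefficients and about the hidden structure. For a permutation $\pi$, let $\Pi_\pi$ be the matrix with $\Pi_\pi e_i=e_{\pi(i)}$. The following lemma is close to the theorem of Bruns and Gubeladze \cite{BG} that a Stanley--Reisner ring determines its complex, and to the arguments in \cite{ZXNZ}. It holds over $\RR$ and over $\CC$.

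\begin{lemma}\label{lem:rigid}
Let $g$ be invertible, and suppose that $\cL_\Delta\circ g$ is spanned by monomials. Then $g=h\Pi_\pi$ for an invertible $h\in\cA_\Delta$ and a permutation $\pi$. One may take any $\pi$ with $(g^{-1})_{i,\pi(i)}\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Such a $\pi$ exists because $\det g^{-1}\ne0$. Diagonal matrices are symmetries of $\cL_\Delta\circ g$, so $ge_ie_i^Tg^{-1}\in\cA_\Delta$ by \eqref{eq:conj}. Column $\pi(i)$ of this matrix is a nonzero multiple of the column $g_i$ of $g$. Hence $g_i$ is supported on $D_{\pi(i)}$, which says that $g\Pi_\pi^{-1}\in\cA_\Delta$.
\end{proof}

\begin{theorem}\label{thm:fiber}
Let $K=\phi(W,\Omega)$ be nondegenerate. Let $G'=(V,E',\Delta')$ be a graph whose minimal non-faces have at most $d$ elements and which satisfies $\dim\cL_{\Delta'}\le m$. For a coefficient matrix $W'$ of $G'$, the following are equivalent.
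\begin{enumerate}
\item[(i)] $K\circ W'$ is supported on $\Delta'$.
\item[(ii)] There is an isomorphism $\pi:\Delta'\to\Delta$ with $w_i'\in F_{\pi(i)}$ for all $i$.
\end{enumerate}
If $K$ comes from a random vector $X$ that satisfies \eqref{eq:sem} with $W$, and if $W'$ is real, then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(iii)] $X$ satisfies \eqref{eq:sem} for the graph $G'$ with the coefficient matrix $W'$.
\end{enumerate}
If $G'=G$ is acyclic, one may take $\pi$ to be the identity.
\end{theorem}

\begin{proof}
Put $g=W^{-1}W'$. The conditions $w_i'\in F_{\pi(i)}$ say that $g=h\Pi_\pi$ with $h\in\cA_\Delta$.

Assume (i). By Lemma~\ref{lem:slices} we have $\cL_\Delta\circ g\subseteq\cL_{\Delta'}$, and comparing dimensions gives equality. Lemma~\ref{lem:rigid} yields $g=h\Pi_\pi$. Since $\cL_\Delta\circ h=\cL_\Delta$, we obtain $\cL_{\Delta'}=\cL_\Delta\circ\Pi_\pi$. So $\pi$ matches the faces of size at most $d$. These faces determine both complexes, and (ii) follows. If $G'=G$ is acyclic, then $g$ is triangular with unit diagonal, and the lemma allows the identity for $\pi$.

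Assume (ii). Then $K\circ W'=\Omega\circ h\circ\Pi_\pi$ is supported on $\Delta'$ by Lemma~\ref{lem:incidence}, which is (i). Moreover,
\[
W'^TX=g^T\varepsilon=\sum_\sigma\Pi_\pi^Th^T\xi_\sigma .
\]
If $\xi_\sigma$ is supported on a facet of $\Delta$, then $h^T\xi_\sigma$ is supported on the same facet. So the summands are independent vectors supported on faces of $\Delta'$, which gives (iii). Finally, (iii) implies (i).
\end{proof}

For mixed graphs, the hypothesis on $G'$ says that it has no more bidirected edges than $G$. Taking $G'=G$, we see that cumulants beyond order four identify no further coefficients at a nondegenerate point. By Example~\ref{ex:intro}, four cannot be replaced by three.

For acyclic mixed graphs, the conditions $w_i'\in F_i$ are the linear systems found by Tramontano, Drton and Etesami \cite{TDE}. They allow confounding that is not additive, and they work with the full distribution.

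\begin{corollary}\label{cor:dim}
Let $m_r$ be the number of monomials of degree $r$ supported on $\Delta$. With $a_{ii}$ as in \eqref{eq:rho},
\[
\dim\cV(\cI^{\le k}(G))=|E|+\sum_{r=2}^km_r-\sum_{i\in V}(a_{ii}-1).
\]
In particular, the generic fiber of $\phi$ is finite if and only if $a_{ii}=1$ for all $i$.
\end{corollary}

\begin{proof}
The first two terms add up to $\dim\cP$. Let $(W,\Omega)$ be generic. By Theorem~\ref{thm:fiber}, the fiber through it is a finite union of closed sets $\{W':w_i'\in F_{\pi(i)}\text{ for all }i\}$. If such a set contains $W$, then $i\preceq\pi(i)$ for all $i$. Following the cycles of $\pi$ gives $\pi(i)\preceq i$, so $F_{\pi(i)}=F_i$. Near $W$, the fiber is therefore the affine space in which $w_i'$ ranges over the vectors of $F_i\cap\CC^{U_i}$ with $i$th entry $1$. By \eqref{eq:dimF}, its dimension is $\sum_i(a_{ii}-1)$.
\end{proof}

\begin{corollary}\label{cor:recover}
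Let $K$ be a nondegenerate point for an unknown graph $G$, with $d$ given. The complex $\Delta$ and the subspaces $F_i$ can be computed from $K$ up to a simultaneous relabeling. The computation takes one random choice, one $n\times n$ eigendecomposition, and a number of arithmetic operations that is polynomial in the number of cumulants.

If $G$ is acyclic and no two distinct vertices satisfy $j\preceq i$, this recovers $\Lambda$ and $\Delta$ exactly, regardless of bows.
\end{corollary}

\begin{proof}
Compute $\cA(K)$ by solving a linear system, and pick a random element of it. Its eigenvalues satisfy (F1) with probability one, because those of $\sum_i(d+1)^iP_i$ do. Let $g$ be a complex eigenbasis. As in the proof of Lemma~\ref{lem:key}, $\cL(K)\circ g$ is spanned by monomials. Lemma~\ref{lem:rigid} gives $g=Wh\Pi_\pi$. So these monomials list the faces of size at most $d$ of a relabeled copy of $\Delta$. Since $h$ is a unit of the algebra $\cA_\Delta$, equation \eqref{eq:A} gives
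\[
\cA(K)g_i=W\cA_\Delta he_{\pi(i)}=W\cA_\Delta e_{\pi(i)}=F_{\pi(i)}.
\]

In the last case, each $F_i$ is the line through $w_i$. The matrix $W$ is triangular in a topological order, so exactly one ordering of these lines produces a nonzero diagonal. A bipartite matching finds this ordering, and normalizing the diagonal gives $W$.
\end{proof}

\begin{example}
For the graph in Example~\ref{ex:square}, the variety has dimension $6+8+12+16=42$ in a space of dimension $65$. At a nondegenerate point, Corollary~\ref{cor:recover} finds the causal order, all six coefficients and the bidirected cycle.
\end{example}

\begin{remark}
With directed cycles, the membership problem contains graph isomorphism. Let $E$ contain all possible edges, and let $\Delta,\Delta'$ be the clique complexes of two graphs with equally many edges. Take a nondegenerate point for $\Delta$ whose coefficient matrix has no zero entry. By Theorem~\ref{thm:fiber}, it lies in the model for $\Delta'$ exactly when the two graphs are isomorphic. This explains why a sum over permutations occurs in \eqref{eq:Theta} but not in Theorem~\ref{thm:acyclic}.
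\end{remark}

\section{Third-Order Moments of Cyclic Graphs}\label{sec:third}

Let $G$ be any directed graph without hidden variables, and let $k=3$. Theorem~\ref{thm:ideal} applies. In this case there is also a second system of equations, which has a simpler saturation and remains valid when coefficients vanish. It combines Hall's marriage theorem with the description of orthogonally decomposable tensors by commuting matrices \cite{BDHR}.

For a vector $v$, write $T(v)$ for the matrix $(\sum_lt_{ijl}v_l)_{ij}$. Put
\[
Z_u=S^{-1}T(S^{-1}e_u)\quad(u\in V),\qquad Z=\sum_uZ_u .
\]
For a nonempty set $A\subseteq V$, let $Z^A$ be obtained by stacking the products $\prod_{u\in\tau}Z_u$, taken in increasing order, over all $\tau\subseteq V$ that are contained in no $U_i$ with $i\in A$. Consider the conditions
\begin{equation}\label{eq:hall}
Z_uZ_v=Z_vZ_u\quad(u,v\in V),\qquad \rank Z^A\le n-|A|\quad(\emptyset\ne A\subseteq V).
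\end{equation}
Let $J_G'$ be generated by the corresponding entries and minors, after clearing powers of $\det S$. Let $\theta'$ be the product of $\det S$, $\det Z$ and the discriminant of the characteristic polynomial of $Z$, again with denominators cleared.

\begin{theorem}\label{thm:third}
Let $G$ be any directed graph.
\begin{enumerate}
\item[(a)] Let $S$ be positive definite, and let $T$ be real with $T(e_1),\dots,T(e_n)$ linearly independent. Then $(S,T)$ lies in the Euclidean closure of $\cM^{\le3}(G)$ if and only if \eqref{eq:hall} holds.
\item[(b)] We have $\cI^{\le3}(G)=J_G':\theta'^{\,\infty}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $S$ and $T$ are diagonal in a basis $g=(g_1,\dots,g_n)$, with diagonal entries $\omega_j^{(2)}$ and $\omega_j^{(3)}$. Then $S^{-1}e_u=\sum_jg_{uj}\,g_j/\omega_j^{(2)}$, and hence
\begin{equation}\label{eq:Z}
g^{-1}Z_ug=\diag(\gamma_jg_{uj})_{j\in V},\qquad\gamma_j=\omega_j^{(3)}/(\omega_j^{(2)})^2 .
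\end{equation}
On the model we may take $g=W$. The $Z_u$ then commute, and $Z^Aw_i=0$ for $i\in A$. So \eqref{eq:hall} holds on the model and $J_G'\subseteq\cI^{\le3}(G)$. Taking $W=I$ shows that $\theta'\notin\cI^{\le3}(G)$.

Next, treat the $g_{uj}$ as variables. Let $\mathfrak a_{A,j}$ be the ideal generated by the monomials $\prod_{u\in\tau}g_{uj}$, with $\tau$ as in the definition of $Z^A$. Put
\[
\mathfrak h=\sum_{A\ne\emptyset}\ \sum_{|Q|=n-|A|+1}\ \prod_{j\in Q}\mathfrak a_{A,j}.
\]
If all $\gamma_j$ are units, then \eqref{eq:Z} shows that the minors in \eqref{eq:hall} generate the same ideal as the image of $\mathfrak h$. The generators of $\mathfrak h$ are squarefree monomials, so $\mathfrak h$ is radical.

The ideal $\mathfrak a_{A,j}$ vanishes exactly when $g_j$ is supported on some $U_i$ with $i\in A$. Thus $\mathfrak h$ vanishes exactly when, for every $A$, at least $|A|$ columns have this property. By Hall's theorem, $\cV(\mathfrak h)$ is the union of the linear spaces
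\[
L_\pi=\{g: g_{\pi(i)}\text{ is supported on }U_i\text{ for all }i\},\qquad\pi\in\mathfrak S_n .
\]
A generic element of $L_\pi$ becomes a coefficient matrix after its columns are permuted and rescaled.

(a) Necessity was shown above. Assume \eqref{eq:hall}. The $Z_u$ commute and are self-adjoint for the inner product $S$, so they have a common real $S$-orthogonal eigenbasis $g$. The vectors $S^{-1}e_u$ span $\RR^n$. Hence $g^TT(v)g$ is diagonal for all $v$, and by symmetry $T$ is diagonal in this basis. No $\omega_j^{(3)}$ vanishes, since otherwise $T(g_j)=0$. It follows that $g\in L_\pi$ for some $\pi$. Perturbing $g$ inside $L_\pi$, with the $\omega_j^{(2)}$ and $\omega_j^{(3)}$ fixed, gives points of the model that converge to $(S,T)$.

(b) Let $R$ be the completed local ring of $\CC[s,t]/J_G'$ at a point where $\theta'\ne0$. By Hensel's lemma, $Z$ has an eigenbasis $g$ over $R$ whose eigenvalues differ by units. Each $Z_u$ commutes with $Z$ and is therefore diagonal in this basis. Since $SZ$ is symmetric, $g^TSg$ is diagonal. As in (a), $T$ is diagonal as well. The $\gamma_j$ are units because $\det Z$ is a unit. So the generators of $\mathfrak h$ vanish at $g$.

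Now let $\psi\in\cI^{\le3}(G)$. Express $S$ and $T$ in terms of variables $g,\omega^{(2)},\omega^{(3)}$, substitute them into $\psi$, and clear powers of $\det g$. The resulting polynomial vanishes for generic $g\in L_\pi$ and all $\omega^{(2)},\omega^{(3)}$, for every $\pi$. It therefore lies in the radical ideal generated by $\mathfrak h$, and $\psi$ maps to zero in $R$. We conclude as in Theorem~\ref{thm:ideal}(c).
\end{proof}

\begin{example}
For the cycle $1\to2\to3\to1$, the computation in \cite[Section~7]{ADGHR} found $148$ minimal generators of degrees three to seven. Up to saturation, they all follow from the commutation of $Z_1,Z_2,Z_3$ together with
\[
\det Z_u=0,\qquad\rank(Z_uZ_v)\le1\quad(u\ne v),\qquad Z_1Z_2Z_3=0 .
\]
These are the conditions \eqref{eq:hall} for $|A|=1,2,3$, respectively.
\end{example}

\section{The Degenerate Locus}\label{sec:degenerate}

Our results describe each model on an explicit dense open set. We have not found generators of the ideals without saturation, and we make no claim that our generating sets are minimal.

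The degenerate locus contains cases of independent interest. Gaussian distributions are typically degenerate. On them, membership becomes the corresponding problem for Gaussian mixed graphs, whose constraints are not known in general \cite{drton2018}. A single scalar hidden variable that acts linearly on three or more otherwise unconfounded children also gives degenerate points. For three children, the quadratic slices of the errors span at most four of the six available dimensions. Such points satisfy all equations in this paper, but they satisfy further ones too, such as those in \cite{ADGHR,SRD}.

Finally, when independent hidden variables interact inside one equation, as allowed in \cite{TDE}, the error cumulants need not be supported on the cliques of the bidirected graph. It would be valuable to find a replacement for the symmetries $\cA(K)$ in that setting.

\end{document}
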